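\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The four cusp conjectures for ellipses and ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Light issued from a point inside an oval mirror and reflected $n$ times envelops a curve, the $n$-th caustic by reflection. We prove the two conjectures of Bor and Tabachnikov on these curves, in the refined form given by Bor, Spivakovsky and Tabachnikov. In an ellipse, every caustic from a non-focal point has exactly four cusps, all ordinary. In any other oval, and for every prescribed $n$, there is an open set of sources whose $n$-th caustic has at least six cusps. We also extend Jacobi's last geometric statement to conjugate loci of all orders: the $n$-th conjugate locus of a non-umbilic point of an ellipsoid has exactly four cusps, all ordinary.
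\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

Each geodesic issued from a point of an ellipsoid carries an infinite sequence of conjugate points. As the geodesic varies, the $n$-th of them traces a closed curve, the \emph{$n$-th conjugate locus}. Jacobi \cite{Ja} asserted that the first conjugate locus of a non-umbilic point has four cusps. This assertion, known as his Last Geometric Statement, was proved by Itoh and Kiyohara \cite{IK}. Sinclair's experiments \cite{Si} led to the conjecture that the same is true for all $n$; for $n>1$ this is listed as open in \cite{BT,Ta2,Us}.

Bor and Tabachnikov \cite{BT} introduced a billiard counterpart of the problem. Let $C$ be an \emph{oval}, by which we mean a $C^\infty$ simple closed plane curve of positive curvature, and place a source of light at an interior point $O$. The rays that have been reflected $n$ times in $C$ envelop a closed curve $\Gamma_n\subset\RP^2$, the \emph{$n$-th caustic by reflection} from $O$. They showed that $\Gamma_n$ has at least four cusps when $O$ is generic, and proposed two conjectures. We give these in the sharper form due to Bor, Spivakovsky and Tabachnikov \cite{BST}.

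\begin{conjecture}\label{conj:one}
For a source inside an ellipse, other than a focus, each of the caustics $\Gamma_1,\Gamma_2,\dots$ has precisely four cusps, and these are ordinary.
\end{conjecture}

\begin{conjecture}\label{conj:two}
For each oval other than an ellipse, one can find $n\ge1$ and a non-empty open set of sources for which $\Gamma_n$ has more than four cusps.
\end{conjecture}

In \cite{BST}, Conjecture \ref{conj:one} is proved for circles, and four cusps of $\Gamma_n$ are located for an arbitrary ellipse. The case $n=1$ goes back to Bruce, Giblin and Gibson \cite{BGG}; Uskova \cite{Us} recently gave an algebro-geometric proof of this case, including the fact that the cusps are ordinary. We know of no earlier proof for a non-circular ellipse and any $n\ge2$, nor of a proof of Conjecture \ref{conj:two}.

Our first result is Conjecture \ref{conj:one} in full.

\begin{theorem}\label{thm:one}
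Let $O$ be an interior point of an ellipse, not a focus. For every $n\ge1$, the $n$-th caustic by reflection from $O$ has exactly four cusps, and all four are ordinary. They correspond to the four rays that leave $O$ tangentially to the confocal conics through $O$.
\end{theorem}

The second result is a converse. It gives more than Conjecture \ref{conj:two} asks for, since the number of reflections can be prescribed.

\begin{theorem}\label{thm:two}
Let $C$ be an oval which is not an ellipse. For every $n\ge1$ there is a non-empty open set $U$ inside $C$ such that the $n$-th caustic by reflection from each $O\in U$ has at least six cusps. For $n=1$, the set $U$ can be chosen so that all the cusps are ordinary.
\end{theorem}

The third result settles the original problem on the ellipsoid.

\begin{theorem}\label{thm:three}
Let $O$ be a non-umbilic point of an ellipsoid in $\R^3$. For every $n\ge1$, the $n$-th conjugate locus of $O$ has exactly four cusps, and all four are ordinary. They correspond to the four geodesics that leave $O$ in the principal directions.
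\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Circles count as ellipses, with both foci at the center. Ellipsoids of revolution are allowed in Theorem \ref{thm:three}.
\item Cusps are counted by the rays or geodesics that produce them, and cusps at infinity are included. See Section \ref{sec:cusps}.
\item In Theorem \ref{thm:two} we show that the signed velocity of the caustic changes sign at least six times. For $n\ge2$ we do not claim that the resulting cusps are ordinary.
\item Theorem \ref{thm:one} has versions for an exterior source and for spherical and hyperbolic ellipses. They are proved in Section \ref{sec:misc}.
\end{enumerate}
\end{remark}

Theorems \ref{thm:one} and \ref{thm:three} hold for the same reason. The cusps are the zeros of a function of the initial direction, and this function is a product of two factors. One is the derivative of the Joachimsthal integral along the initial pencil, which does not depend on $n$. The other is positive: it is a sum of squares for the billiard and an integral of a square for the ellipsoid. See formulas \eqref{eq:main} and \eqref{eq:main2}. Theorem \ref{thm:two} is proved by an index argument, similar to the one that produces umbilics on a convex surface.

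Section \ref{sec:prelim} fixes notation and states the classical facts that we use. Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:three} are proved in Sections \ref{sec:pfone}, \ref{sec:pftwo} and \ref{sec:pfthree}, respectively. Section \ref{sec:misc} collects further consequences and two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rays and reflections}

We follow the conventions of \cite{BST}; see \cite{Ta} for background. Write $e(\alpha)=(\cos\alpha,\sin\alpha)$, and let $[\,\cdot\,,\cdot\,]$ be the determinant of two plane vectors. A \emph{ray} is an oriented line. Its coordinates are its direction $\alpha$ and the number $p=[P,e(\alpha)]$, where $P$ is any of its points.

The rays meeting the interior of $C$ form an open cylinder $\cL$. The billiard map $T$ reflects a ray at the point where it leaves the table. It is a diffeomorphism of $\cL$ preserving the form $dp\wedge d\alpha$. The reversal $\iota(\alpha,p)=(\alpha+\pi,-p)$ satisfies $\iota T\iota=T^{-1}$. The pencil of rays through an interior point $O$ is the $\iota$-invariant curve
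$$
\g_O:\ \theta\mapsto\big(\theta,[O,e(\theta)]\big),\qquad \theta\in\R/2\pi\mathbb Z,
$$
and $\Gamma_n$ is the envelope of $T^n(\g_O)$.

Parametrize $C$ counterclockwise by arc length $s$. Let $P(s)$ be the point, $\psi(s)$ the direction of the tangent, $\nu(s)$ the inner unit normal, and $k=d\psi/ds$ the curvature. A reflection is described by a pair $(s,\delta)$ with $0<\delta<\pi$: the incoming and outgoing rays pass through $P(s)$ in the directions $\psi-\delta$ and $\psi+\delta$.

We denote by $(s_j,\delta_j)$ the $j$-th reflection of the ray issued from $O$ in the direction $\theta$, and set $P_j=P(s_j)$. A dot denotes the derivative with respect to the parameter of a family, usually $\theta$. Note that
\begin{equation}\label{eq:s1}
\dot s_1=\frac{|OP_1|}{\sin\delta_1}>0.
\end{equation}

\subsection{Envelopes and their cusps}\label{sec:cusps}

A ray has homogeneous coordinates $\ell=(-\sin\alpha,\cos\alpha,p)$. The envelope of an immersed curve $(\alpha(t),p(t))$ in $\cL$ is the curve $\Gamma(t)$ in $\RP^2$ with homogeneous coordinates $G=\ell\times\dot\ell$. Set
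\begin{equation}\label{eq:W}
W=\det(\ell,\dot\ell,\ddot\ell)=\dot\alpha\ddot p-\ddot\alpha\dot p+p\dot\alpha^3.
\end{equation}
Since $G\times\dot G=W\ell$, the function $W$ measures the signed velocity of $\Gamma$. In particular, $\Gamma$ is immersed exactly where $W\ne0$, and it is a single point if $W\equiv0$.

\begin{definition}
A \emph{cusp} of a parametrized curve is a value of the parameter at which the velocity vanishes. It is \emph{ordinary} if the second and third derivatives there are linearly independent, that is, if the curve is locally diffeomorphic to $t\mapsto(t^2,t^3)$.
\end{definition}

Thus the cusps of an envelope are the zeros of $W$; in the language of \cite{BST}, they are the inflection points of the family of rays. \emph{The ordinary cusps are the simple zeros of $W$.} Indeed, after a projective transformation and a change of parameter, the family is locally $y=tx-f(t)$. Then $W$ is a non-vanishing multiple of $\ddot f$, the envelope is $(\dot f,t\dot f-f)$, and its velocity is $\ddot f\cdot(1,t)$.

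\subsection{Sign changes}

A continuous function on the circle has \emph{at least $2m$ sign changes} if it takes non-zero values of alternating signs at $2m$ cyclically ordered points. This condition is open in the uniform topology, and it forces at least $2m$ zeros. The number of sign changes is even or infinite. The following two classical results are needed only for Theorem \ref{thm:two}.

\medskip\noindent{\bf The Sturm--Hurwitz theorem} \cite[Section 8.1]{OT}. \emph{A continuous function on the circle, not identically zero and orthogonal to all trigonometric polynomials of degree less than $m$, has at least $2m$ sign changes.}

\medskip\noindent{\bf Segre's theorem} \cite{Se,We}; for the version with sign changes, see \cite{TU,Gh}. \emph{If a smooth embedded closed curve on the unit sphere lies in no closed hemisphere, then its geodesic curvature has at least four sign changes.}

\section{Proof of Theorem \ref{thm:one}}\label{sec:pfone}

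\subsection{A reflection formula}

The mirror equation of geometric optics says how a reflection moves the point of the envelope. We go one order further and compute how it changes $W$. The mirror is arbitrary here. To a reflection $(s,\delta)$ assign the number
$$
R=\frac{k(s)}{\sin^3\delta}.
$$

\begin{lemma}\label{lemma:jump}
Let $(s(t),\delta(t))$ be a family of reflections, and let $W_-$ and $W_+$ be the functions \eqref{eq:W} of the incoming and outgoing families of rays. Then
\begin{equation}\label{eq:jump}
W_+-W_-=2\dot s^2\big(3k\dot\delta\cos\delta-\dot k\sin\delta\big)=-2\dot s^2\sin^4\delta\cdot\dot R.
\end{equation}
\end{lemma}

\begin{proof}
Consider any family of rays with a point $P(t)$ marked on each. Write $e=e(\alpha)$ and set
$$
\xi=[\dot P,e],\qquad \eta=\langle\dot P,e\rangle,\qquad q=\langle P,e\rangle .
$$
Then $\dot p=\xi+\dot\alpha q$ and $\dot q=\eta-\dot\alpha p$, so that $\ddot p=\dot\xi+\ddot\alpha q+\dot\alpha\eta-\dot\alpha^2p$. Substitution in \eqref{eq:W} gives
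\begin{equation}\label{eq:frame}
W=\dot\alpha\dot\xi-\ddot\alpha\xi+\dot\alpha^2\eta.
\end{equation}
Now mark the point of reflection. For the two families,
$$
\dot\alpha=k\dot s\pm\dot\delta,\qquad \xi=\pm\dot s\sin\delta,\qquad \eta=\dot s\cos\delta .
$$
Hence
$$
W_+-W_-=2k\dot s\,\frac{d}{dt}(\dot s\sin\delta)-2\dot s\sin\delta\,\frac{d}{dt}(k\dot s)+4k\dot s^2\dot\delta\cos\delta .
$$
The terms with $\ddot s$ cancel, and the first equality in \eqref{eq:jump} follows. The second is obtained by differentiating $R$.
\end{proof}

Let $W_n(\theta)$ be the function \eqref{eq:W} of $T^n(\g_O)$, and let $R_j=R(s_j,\delta_j)$. A pencil has $W\equiv0$. Summing \eqref{eq:jump} over the reflections, we obtain, for every oval,
\begin{equation}\label{eq:sum}
W_n=-2\sum_{j=1}^n\dot s_j^{\,2}\sin^4\delta_j\cdot\dot R_j .
\end{equation}

\subsection{The case of an ellipse}

Let $C$ be the ellipse $x^2/a^2+y^2/b^2=1$, $0<b\le a$, with foci $F_1,F_2=(\pm c,0)$, where $c^2=a^2-b^2$. Consider the function
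$$
\lambda=a^2\sin^2\alpha+b^2\cos^2\alpha-p^2 .
$$
It is the parameter of the confocal conic tangent to the ray, and $\cL=\{\lambda>0\}$. The next lemma is a form of the classical Joachimsthal integral.

\begin{lemma}\label{lemma:joach}
At a reflection in the ellipse, $\lambda$ has the same value on the incoming and outgoing rays, and $R=ab\,\lambda^{-3/2}$.
\end{lemma}

\begin{proof}
Let $P=(a\cos t,b\sin t)$ be the point of reflection and $V=(-a\sin t,b\cos t)$ the tangent vector, so that $k=ab/|V|^3$. For either ray,
$$
p=a\cos t\sin\alpha-b\sin t\cos\alpha,\qquad [V,e(\alpha)]=-a\sin t\sin\alpha-b\cos t\cos\alpha .
$$
The squares of these numbers add up to $a^2\sin^2\alpha+b^2\cos^2\alpha$. Therefore $\lambda=[V,e(\alpha)]^2=|V|^2\sin^2\delta$, which proves both claims.
\end{proof}

Thus $R_1=\dots=R_n=ab\,\lambda^{-3/2}$, where $\lambda=\lambda(\theta)$ is evaluated on the initial ray, and \eqref{eq:sum} factors:
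\begin{equation}\label{eq:main}
W_n=\dot\lambda\cdot\frac{3ab}{\lambda^{5/2}}\sum_{j=1}^n\dot s_j^{\,2}\sin^4\delta_j .
\end{equation}
The second factor is smooth, and it is positive by \eqref{eq:s1}. So $W_n$ and $\dot\lambda$ have the same zeros, with the same multiplicities.

It remains to compute $\dot\lambda$. Write $O-F_i=d_i\,e(\theta_i)$, where $d_i=|OF_i|$. On the pencil $\g_O$ one has
\begin{align*}
\lambda-b^2&=-(p-c\sin\theta)(p+c\sin\theta)=-[O-F_1,e(\theta)]\,[O-F_2,e(\theta)]\\
&=-d_1d_2\sin(\theta-\theta_1)\sin(\theta-\theta_2),
\end{align*}
and hence
\begin{equation}\label{eq:ldot}
\dot\lambda=-d_1d_2\sin(2\theta-\theta_1-\theta_2).
\end{equation}
Since $O$ is not a focus, $d_1d_2\ne0$. Therefore $W_n$ has exactly four zeros, all simple, namely $\theta\equiv(\theta_1+\theta_2)/2 \pmod{\pi/2}$. These directions bisect the angles between the lines $OF_1$ and $OF_2$, so they are tangent to the confocal conics through $O$. (If $O$ is on an axis, or $C$ is a circle, one of these conics degenerates to a line.) Theorem \ref{thm:one} is proved. \qed

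\section{Proof of Theorem \ref{thm:two}}\label{sec:pftwo}

The function $W_n$ depends continuously on $O$. So the first statement of the theorem follows once we find one source for which $W_n$ has at least six sign changes. We begin with $n=1$, where a short argument is available; this already proves Conjecture \ref{conj:two}.

\subsection{The first caustic}\label{sec:first}

Let $\rho(\theta)=|OP_1|$ and $u=1/\rho$. The formulas
$$
k=\frac{u^3(u+\ddot u)}{(u^2+\dot u^2)^{3/2}},\qquad \sin\delta_1=\frac{u}{(u^2+\dot u^2)^{1/2}}
$$
for a curve in polar coordinates give $R_1=u+\ddot u$. By \eqref{eq:sum} and \eqref{eq:s1}, $W_1$ is a negative multiple of $\dot u+\dddot u$. (This expresses the known fact that the cusps of $\Gamma_1$ correspond to the hyperosculating conics with focus $O$, see \cite{BT}.)

Consider the continuous function of the source
$$
\Psi(O)=\int_0^{2\pi}u(\theta)e^{2i\theta}\,d\theta .
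$$
Let $O=P(s)+\e\nu(s)$ with $\e>0$ small. Then $0<\e u\le1$. For each $\varphi\not\equiv0\pmod\pi$, one has $\e u(\psi(s)+\varphi)\to\max(0,-\sin\varphi)$ as $\e\to0$, uniformly in $s$. By dominated convergence,
$$
\e\,e^{-2i\psi(s)}\Psi(O)\ \longrightarrow\ -\int_\pi^{2\pi}e^{2i\varphi}\sin\varphi\,d\varphi=-\frac23,
$$
uniformly in $s$. Thus $\Psi$ has winding number $2$ along a curve parallel and close to $C$, and so it vanishes at some interior point.

For this source, $\dot u+\dddot u$ has no harmonics of orders $0$, $1$, $2$. If it is identically zero, then $1/\rho=c_0+c_1\cos\theta+c_2\sin\theta$, and $C$ is an ellipse. Otherwise it has at least six sign changes, by the Sturm--Hurwitz theorem. This yields the open set $U$.

Next we make the cusps ordinary. Use $s=s_1$ as the parameter. Since $d\delta/ds=k-\sin\delta/\rho$, formula \eqref{eq:jump} shows that $W_1$ is a positive multiple of
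$$
Z(O,s)=3k\cos\delta\Big(k-\frac{\sin\delta}{\rho}\Big)-\frac{dk}{ds}\sin\delta .
$$
For fixed $s$, the numbers $(\rho,\delta)$ are polar coordinates of $O$ centered at $P(s)$. The derivative $Z_\rho=3k\cos\delta\sin\delta/\rho^2$ vanishes only for $\delta=\pi/2$, and then $Z_\delta=-3k(k-1/\rho)$. Hence $dZ\ne0$ unless $O$ is the center of curvature of $C$ at $P(s)$.

Remove from $U$ the evolute of $C$, a compact set of measure zero. Over the remaining set, $Z=0$ is a smooth surface. By Sard's theorem, almost every $O$ is a regular value of the projection $(O,s)\mapsto O$ of this surface, which means that all zeros of $Z(O,\cdot)$ are simple. This is an open condition on $O$, so the case $n=1$ is complete.

\begin{remark}
The construction of six sign changes above does not use the positivity of $k$. So Conjecture \ref{conj:two} remains true if the curvature of the smooth strictly convex curve $C$ is allowed to vanish.
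\end{remark}

\subsection{Focusing points}

From now on $n\ge1$ is fixed, and we write $W_O$ for the function $W_n$ of the source $O$.

\begin{definition}
An interior point $O$ is \emph{focusing} if $T^n(\g_O)=\g_{O'}$ for some interior point $O'$.
\end{definition}

In this case $T^n(\g_{O'})=T^n\iota T^n(\g_O)=\g_O$. So $O'$ is focusing too, and $T^{2n}(\g_O)=\g_O$. The next lemma is the four cusp theorem of \cite{BT}. We follow their argument, keeping track of the exceptional sources.

\begin{lemma}\label{lemma:four}
If $O$ is not focusing, then $W_O$ has at least four sign changes.
\end{lemma}

\begin{proof}
The curve $\g=T^n(\g_O)$ is embedded and goes once around the cylinder. The two sides of $\g_O$ are interchanged by $\iota$, so $\g_O$ bisects the area of $\cL$, and hence so does $\g$. By Stokes' theorem, $\int_\g p\,d\alpha=\int_{\g_O}p\,d\alpha=0$.

The map $\ell\mapsto\ell/|\ell|$ takes $\g$ to an embedded spherical curve whose geodesic curvature is a positive multiple of $W_O$. If $W_O$ has fewer than four sign changes, Segre's theorem provides a vector $(x,y,z)\ne0$ such that
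$$
zp-x\sin\alpha+y\cos\alpha\ge0\quad\text{on }\g .
$$
Here $z\ne0$, because $\alpha$ takes all values on $\g$. Put $O'=(x/z,y/z)$. Then $\g$ lies weakly on one side of the graph $p=[O',e(\alpha)]$. The integral of $p\,d\alpha$ vanishes on both curves, so the area between them is zero, and they coincide. Every line through $O'$ thus meets the interior of $C$. Hence $O'$ is an interior point and $O$ is focusing.
\end{proof}

Let $D$ be the greatest length of a chord of $C$. Chords of length $D$ will be called \emph{diameters}. They are orthogonal to $C$ at both ends.

\begin{lemma}\label{lemma:diam}
A focusing point $O$ lies on every diameter. Along each trajectory issued from $O$, one has $|P_jP_{j+1}|\to D$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $N=2n$. Each ray from $O$ returns to $O$ after $N$ reflections and traces a closed polygon $OP_1\dots P_NO$. By the reflection law, the derivative of its length with respect to $\theta$ is zero. So this length is a constant $L$.

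Among all polygons $OQ_1\dots Q_NO$ with $Q_j\in C$, take a longest one. Its consecutive vertices are distinct, since otherwise moving a repeated vertex would increase the length. So it obeys the reflection law at each $Q_j$, and its length is $L$. If $AB$ is a diameter, the polygon $OABAB\dots ABO$ then gives
$$
L\ge|OA|+|OB|+(N-1)D\ge ND .
$$
On the other hand, a trajectory followed from $O$ back to $O$ through $mN$ reflections has length $mL$ and consists of $mN+1$ segments. Thus $mL\le(mN+1)D$ for all $m$, so $L\le ND$. We conclude that $L=ND$ and $|OA|+|OB|=D$, that is, $O\in AB$.

Finally, discarding the first and last segments of this trajectory gives
$$
\sum_{j=1}^{mN-1}\big(D-|P_jP_{j+1}|\big)\le(mN-1)D-(mND-2D)=D .
$$
The terms are non-negative and $m$ is arbitrary, so they tend to zero.
\end{proof}

\begin{lemma}\label{lemma:twofoci}
An oval with two distinct focusing points is an ellipse.
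\end{lemma}

\begin{proof}
Let $O_1,O_2$ be these points and $\g_1,\g_2$ their pencils. By Lemma \ref{lemma:diam}, there is only one diameter $AB$, and it contains $O_1$ and $O_2$. Let $r_+$ be the ray from $A$ to $B$, and let $r_-=\iota(r_+)=T(r_+)$. The map $S=T^{2n}$ fixes $r_\pm$ and preserves the curves $\g_1$ and $\g_2$, which cross transversally at $r_\pm$.

We first show that $r_\pm$ are saddles, using the standard linearization at a 2-periodic orbit. If $A$ and $B$ are displaced along $C$ by arc lengths $x$ and $y$, then, to second order, the length of the chord is
$$
D-\frac{\mu_Ax^2-2xy+\mu_By^2}{2D},\qquad \mu_A=Dk(A)-1,\quad \mu_B=Dk(B)-1 .
$$
Since $D$ is the maximum, $\mu_A\mu_B\ge1$. For successive displacements $x,y,x',y'$, the linearized reflection law reads $x+x'=2\mu_By$ and $y+y'=2\mu_Ax'$. So the differential of $T^2$ at $r_+$ is
$$
M=\begin{pmatrix}-1&2\mu_B\\-2\mu_A&4\mu_A\mu_B-1\end{pmatrix},\qquad \det M=1,\quad \operatorname{tr}M\ge2 .
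$$
If the trace were $2$, then $M^n$ would be unipotent and different from the identity, with only one invariant line. But $M^n$ preserves the tangents to $\g_1$ and $\g_2$. Hence $r_+$ is a saddle of $S$, and these tangents are its eigendirections.

Number the points so that $r_+$ is attracting for $S|_{\g_1}$ and repelling for $S|_{\g_2}$. The map $\iota$ preserves both pencils and conjugates $S$ to $S^{-1}$. So $r_-$ is a saddle, repelling for $S|_{\g_1}$ and attracting for $S|_{\g_2}$. The local stable manifold of $r_-$ is therefore an arc of $\g_2$. As $\g_2$ is invariant, it contains every ray whose $S$-orbit converges to $r_-$.

Let $r\in\g_1$, $r\ne r_-$. By Lemma \ref{lemma:diam}, the sequence $S^m(r)\in\g_1$ accumulates only at $r_\pm$. It cannot converge to the repelling point $r_-$. So it accumulates at the attracting point $r_+$, and hence converges to it. Then $S^m(T(r))\to r_-$, and $T(r)\in\g_2$.

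Thus every ray from $O_1$ passes through $O_2$ after a single reflection. It follows that $|O_1P|+|PO_2|$ has zero derivative along $C$, and $C$ is an ellipse.
\end{proof}

\subsection{An index for functions with four sign changes}

Let $\cS$ be the set of continuous functions on the circle with exactly four sign changes, with the uniform topology. Let $\cT$ be the span of $1,\cos\theta,\sin\theta$. The following map replaces the Fourier coefficient used in Section \ref{sec:first}.

\begin{lemma}\label{lemma:phase}
There is a continuous map $\Phi:\cS\to\mathbb C\setminus\{0\}$ with these properties:
\begin{enumerate}[(a)]
\item $\Phi(-f)=-\Phi(f)$;
\item if $f$ has signs $+,-,+,-$ at $t_1<t_2<t_3<t_4<t_1+2\pi$, and $\tau=\frac12\sum t_j$, then $e^{-i\tau}\Phi(f)$ is not on the negative imaginary half-axis.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\cS$, consider the function $h\mapsto\int_0^{2\pi}\exp(hf)\,d\theta$ on $\cT$. Its Hessian is positive definite. A non-zero $h\in\cT$ has at most two zeros, so $hf$ is positive somewhere. Hence our convex function tends to infinity along every half-line from the origin. It therefore has a unique critical point $h_f$, which depends continuously on $f$ by the implicit function theorem. The function $\tilde f=f\exp(h_ff)$ has the same sign as $f$ everywhere, and criticality says that it is orthogonal to $\cT$. Set
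$$
\Phi(f)=\int_0^{2\pi}\tilde f(\theta)e^{2i\theta}\,d\theta .
$$
Property (a) holds because $h_{-f}=-h_f$.

Let $t_j$ be as in (b), and $t_5=t_1+2\pi$. Since $f$ has only four sign changes, there are points $z_j\in(t_j,t_{j+1})$ that cut the circle into four arcs on which, alternately, $f\ge0$ and $f\le0$. The function
$$
q(\theta)=8\prod_{j=1}^4\sin\frac{\theta-z_j}{2}
$$
is positive at $t_1$ and changes sign exactly at the $z_j$, so $q\tilde f\ge0$. Also $q(\theta)-\cos(2\theta-\sigma)\in\cT$, where $\sigma=\frac12\sum z_j$. Hence
$$
\operatorname{Re}\big(e^{-i\sigma}\Phi(f)\big)=\int_0^{2\pi}q\tilde f\,d\theta>0 .
$$
In particular, $\Phi(f)\ne0$. If we had $\Phi(f)=-ice^{i\tau}$ with $c>0$, the left side would equal $-c\sin(\sigma-\tau)$. This is negative, since $0<\sigma-\tau<\pi$. So (b) holds.
\end{proof}

Define the \emph{index} of a loop in $\cS$ to be the winding number about $0$ of its image under $\Phi$. It is invariant under homotopies in $\cS$. To compute it for sources near the mirror, we use the following lemma.

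\begin{lemma}\label{lemma:boundary}
There is $\delta_*\in(0,\pi/2)$ such that, for all sufficiently small $\e>0$ and all $s$, the function $W_O$ of the source $O=P(s)+\e\nu(s)$ has signs $+,-,+,-$ at the directions $\theta=\psi(s)+\varphi$, where
\begin{equation}\label{eq:dirs}
\varphi=\delta_*,\quad\pi-\delta_*,\quad\pi+\delta_*,\quad2\pi-\delta_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat T:(s_j,\delta_j)\mapsto(s_{j+1},\delta_{j+1})$ be the billiard map in the coordinates $(s,\delta)$. It is well known that, for $k>0$, it extends to a smooth diffeomorphism of the closed annulus $0\le\delta\le\pi$ fixing the boundary pointwise, see \cite{La}. The function $I=R^{-1/3}=k^{-1/3}\sin\delta$ is smooth on the closed annulus, vanishes on its boundary, and has positive inward derivative there. The same is then true of $I\circ\hat T^j$. Choose $\delta_*$ so that, for $0\le j\le n$ and all $s$, the derivative $\partial_\delta(I\circ\hat T^j)$ is positive at $\delta=\delta_*$ and negative at $\delta=\pi-\delta_*$.

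As $\e\to0$, the first reflection of the ray with direction $\psi(s)+\varphi$ has the limit
$$
(s_1,\delta_1)\to
\begin{cases}
\hat T(s,\varphi),&0<\varphi<\pi,\\
(s,2\pi-\varphi),&\pi<\varphi<2\pi .
\end{cases}
$$
The limiting line is transverse to $C$, so the derivatives with respect to $\varphi$ converge as well, uniformly in $s$. Hence, for small $\e$, each of the derivatives $\frac{d}{d\theta}I(s_j,\delta_j)$, $1\le j\le n$, has signs $+,-,+,-$ at the directions \eqref{eq:dirs}. These are also the signs of $-\dot R_j$, and the lemma follows from \eqref{eq:sum} and \eqref{eq:s1}.
\end{proof}

\subsection{End of the proof}

Assume that $W_O$ has at most four sign changes for every interior point $O$. We must show that $C$ is an ellipse.

By Lemma \ref{lemma:four}, $W_O\in\cS$ whenever $O$ is not focusing. Let $O$ go around the curve $P(s)+\e\nu(s)$, with $\e$ small. By Lemma \ref{lemma:boundary}, this gives a loop in $\cS$ to which Lemma \ref{lemma:phase}(b) applies with $\tau=2\psi(s)+2\pi$. So $e^{-2i\psi(s)}\Phi(W_O)$ avoids a half-axis, and \emph{the loop has index $2$.}

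If there were no focusing points, this loop would be contractible in $\cS$. If there are two or more, we are done by Lemma \ref{lemma:twofoci}. Suppose, then, that there is exactly one, and take it as the origin. We show that $C$ is a circle.

The pencil $p=0$ is $T^n$-invariant, since its image is the pencil of a focusing point. Write $T^n(\theta,0)=(\beta(\theta),0)$, where $\beta$ is a diffeomorphism of the circle. As $T^n$ preserves the area form,
$$
T^n(\theta,p)=\big(\beta(\theta)+O(p),\ p/\dot\beta(\theta)+O(p^2)\big).
$$
For a unit vector $v$, define a function $g_v$ on the circle by $g_v(\beta(\theta))=\langle v,e(\theta)\rangle$. Then $g_v'(\beta)\dot\beta=-[v,e(\theta)]$. So $T^n$ takes the pencil of the point $\e v$ to the curve
$$
\alpha=\beta(\theta)+O(\e),\qquad p=-\e g_v'(\beta(\theta))+O(\e^2),
$$
where the estimates also hold for the derivatives in $\theta$. By \eqref{eq:W},
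$$
\e^{-1}W_{\e v}\ \longrightarrow\ f_v:=-\dot\beta^{\,3}\cdot(g_v'+g_v''')\circ\beta\qquad\text{as }\e\to0,
$$
uniformly in $\theta$ and $v$.

Suppose that no $f_v$ vanishes identically. Then $f_v$ has at least four sign changes, by the Sturm--Hurwitz theorem applied to $g_v'+g_v'''$. It has at most four, being a limit of functions with this property. So $v\mapsto f_v$ is a loop in $\cS$. It is homotopic in $\cS$ to $v\mapsto\e^{-1}W_{\e v}$, hence to $v\mapsto W_{\e v}$, and hence, by moving the source in the punctured table, to the loop of index $2$ found above. But $f_{-v}=-f_v$, so $v\mapsto\Phi(f_v)$ is an odd map, and its winding number is odd. This is a contradiction.

Therefore $g_v'+g_v'''\equiv0$ for some $v=e(\theta_0)$, that is, $g_v\in\cT$. The range of $g_v$ is $[-1,1]$, so
$$
\cos(\beta(\theta)-\beta_0)=\cos(\theta-\theta_0)
$$
for some constant $\beta_0$. Differentiating, we get $|\dot\beta|\equiv1$. Thus $\beta$ is an isometry of the circle, and every ray through the origin is a limit point of its own forward $T^n$-orbit. By Lemma \ref{lemma:diam}, every chord through the origin is then a diameter, and so is orthogonal to $C$. Hence $C$ is a circle, and Theorem \ref{thm:two} is proved. \qed

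\section{Proof of Theorem \ref{thm:three}}\label{sec:pfthree}

\subsection{Two lemmas}

Let the ellipsoid be $\langle Ax,x\rangle=1$, with $A$ symmetric and positive definite. Its Gauss curvature is
$$
K=\frac{\det A}{u^2},\qquad\text{where }u=|Ax|^2 .
$$
Let $x(s,\theta)$ be the unit speed geodesic leaving $O$ in the direction $\theta$. In this section a prime denotes $\partial/\partial s$ and a dot denotes $\partial/\partial\theta$. Let $v=x'$, and let $w$ be the vector $v$ rotated by $\pi/2$ in the tangent plane. Then
$$
\dot x=Jw,\qquad J''+KJ=0,\qquad J(0,\theta)=0,\quad J'(0,\theta)=1 .
$$
Since $K$ has a positive lower bound, $J(\cdot,\theta)$ has infinitely many positive zeros. They are simple, so the $n$-th one is a smooth function $s_n(\theta)$. The $n$-th conjugate locus is $\Gamma_n(\theta)=x(s_n(\theta),\theta)$.

The first lemma is standard and holds on any surface; compare \cite{Wa}.

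\begin{lemma}\label{lemma:conj}
The cusps of $\Gamma_n$ are the zeros of $\dot s_n$, and simple zeros give ordinary cusps. Moreover,
\begin{equation}\label{eq:sdot}
J'(s_n,\theta)^2\,\dot s_n=-\int_0^{s_n}\dot KJ^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $J=0$ at $s=s_n$, one has $\dot\Gamma_n=\dot s_nV$, where $V(\theta)=v(s_n(\theta),\theta)$. At a zero of $\dot s_n$, in local coordinates on the surface,
$$
\ddot\Gamma_n=\ddot s_nV,\qquad \dddot\Gamma_n=\dddot s_nV+2\ddot s_n\dot V,\qquad \dot V=J'w\ne0 .
$$
The first two vectors are independent if $\ddot s_n\ne0$.

Differentiating the Jacobi equation in $\theta$ gives $\dot J''+K\dot J=-\dot KJ$, whence $(\dot JJ'-\dot J'J)'=\dot KJ^2$. At $s=0$ we have $J=\dot J=0$. At $s=s_n$ we have $J=0$ and $\dot J=-J'\dot s_n$. Integration gives \eqref{eq:sdot}.
\end{proof}

The second lemma plays the part of Lemmas \ref{lemma:jump} and \ref{lemma:joach}. Set
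$$
E=\langle Av,v\rangle>0,\qquad m=\frac{\langle Av,w\rangle}{E},\qquad H=uE .
$$

\begin{lemma}\label{lemma:exact}
The function $H$, the Joachimsthal integral, depends only on $\theta$, and
\begin{equation}\label{eq:exact}
(KmJ^3)'=\dot KJ^2+\frac32\,\frac{\dot H}{H}\,KJ^2 .
\end{equation}
\end{lemma}

\begin{proof}
The fields $v$ and $w$ are parallel along the geodesics, so $v'$ and $w'$ are multiples of the normal $Ax$. Differentiating $\langle Ax,v\rangle=\langle Ax,w\rangle=0$, we find
$$
v'=-\frac Eu\,Ax,\qquad w'=-\frac{mE}{u}\,Ax .
$$
Also $u'=2\langle Ax,Av\rangle$ and $\dot u=2\langle Ax,A\dot x\rangle$. Hence $E'=2\langle Av,v'\rangle=-Eu'/u$, that is, $H'=0$.

Since $\dot v=(Jw)'=J'w+Jw'$, we have
\begin{equation}\label{eq:first}
\dot E=2\langle Av,\dot v\rangle=2J'mE-JmE\,\frac{u'}{u}=m(2J'E+JE').
\end{equation}
Next, $JmE=\langle Av,\dot x\rangle$. Therefore
\begin{equation}\label{eq:second}
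(JmE)'=\langle v',A\dot x\rangle+\langle Av,\dot v\rangle=-\frac{E\dot u}{2u}+\frac{\dot E}{2}=\dot E-\frac{E\dot H}{2H}.
\end{equation}
Differentiate $mJ^3E^2$ as the product of $JmE$ and $J^2E$, and use \eqref{eq:first} and \eqref{eq:second}:
$$
(mJ^3E^2)'=J^2E\,\big((JmE)'+m(2J'E+JE')\big)=J^2E^2\Big(\frac{2\dot E}{E}-\frac{\dot H}{2H}\Big).
$$
Finally, $K=E^2\det A/H^2$, so $2\dot E/E=\dot K/K+2\dot H/H$. Multiplying the last display by $K/E^2$, which does not depend on $s$, we obtain \eqref{eq:exact}.
\end{proof}

\subsection{Counting the cusps}

Let $\kappa(\theta)>0$ be the normal curvature of the ellipsoid at $O$ in the direction $\theta$. It equals $E/\sqrt u$ at $s=0$, so $H=u(O)^{3/2}\kappa$. Integrate \eqref{eq:exact} from $0$ to $s_n$. The left side contributes nothing, because $J$ vanishes at both ends. Combining the result with \eqref{eq:sdot}, we get
\begin{equation}\label{eq:main2}
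\dot s_n=\dot\kappa\cdot\frac{3}{2\kappa\,J'(s_n,\theta)^2}\int_0^{s_n}KJ^2\,ds .
\end{equation}
The second factor is smooth and positive. Measure $\theta$ from a principal direction. Euler's formula $\kappa=\kappa_1\cos^2\theta+\kappa_2\sin^2\theta$ gives
$$
\dot\kappa=(\kappa_2-\kappa_1)\sin2\theta ,
$$
and $\kappa_1\ne\kappa_2$ since $O$ is not an umbilic. So $\dot s_n$ has exactly four zeros, all simple, at the principal directions. By Lemma \ref{lemma:conj}, Theorem \ref{thm:three} follows. \qed

\section{Miscellanea}\label{sec:misc}

\subsection{The circle revisited}

In the treatment of the circle in \cite{BST}, the polynomial $(4n^2-1)x^2-6nx+3$ arises twice, once in excluding additional cusps and once in excluding degenerate ones. The authors point out this coincidence and leave it unexplained. Formula \eqref{eq:main} accounts for it. In the unit circle all the $\delta_j$ equal one angle $\delta$, and $\dot s_j=1+(2j-1)\dot\delta$. With $x=-\dot\delta$,
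$$
\sum_{j=1}^n\dot s_j^{\,2}=\frac n3\big((4n^2-1)x^2-6nx+3\big).
$$
An additional cusp and a degenerate cusp would each require this same factor of $W_n$ to vanish.

\subsection{An exterior source}

Let $O$ lie outside an ellipse. The rays through $O$ that meet the interior form two open arcs in $\cL$, interchanged by $\iota$. The $n$-th caustic is the envelope of their images under $T^n$. The following analogue of Conjecture \ref{conj:one} was proposed in \cite[Section 5.3]{BST}.

\begin{prop}
For every $n\ge1$, the $n$-th caustic from an exterior point of an ellipse has exactly two cusps, one for each arc, and both are ordinary.
\end{prop}

\begin{proof}
Formulas \eqref{eq:main} and \eqref{eq:ldot} hold on each arc, and $|\dot s_1|=|OP_1|/\sin\delta_1\ne0$. The arcs are the components of the set $\lambda(\theta)>0$, and $\lambda(\theta)$ is a constant plus a non-zero second harmonic. So each arc contains exactly one critical point of $\lambda$, a non-degenerate maximum.
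\end{proof}

\subsection{Spherical and hyperbolic ellipses}

Let $K=\pm1$. Realize the sphere or the hyperbolic plane as a component of the surface $\langle P,P\rangle=K$ in $\R^3$ with the form $x^2+y^2+Kz^2$. An ellipse is a closed convex curve $C$ on this surface that lies on a cone $Q(P,P)=0$, where $Q$ is a non-degenerate symmetric bilinear form. Geodesics are plane sections through the origin, so caustics are again curves in $\RP^2$.

\begin{prop}
Let $O$ be a point inside a spherical or hyperbolic ellipse. Either all the caustics by reflection from $O$ are single points, as happens for a focus, or each of them has exactly four cusps, all ordinary.
\end{prop}

\begin{proof}
For a family of rays with marked points $P$, let $v$ be the unit tangent at $P$ and $\ell$ the unit normal to the plane of the ray, with $\det(P,v,\ell)=1$. There are functions $\xi,\eta,\omega$ such that
$$
\dot P=\eta v-\xi\ell,\qquad \dot v=\omega\ell-K\eta P,\qquad \dot\ell=-\omega v+K\xi P .
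$$
It follows that
$$
W:=K\det(\ell,\dot\ell,\ddot\ell)=\omega\dot\xi-\dot\omega\xi+\omega^2\eta+K\xi^2\eta .
$$
At a reflection, $\omega=k\dot s\pm\dot\delta$, $\xi=\pm\dot s\sin\delta$ and $\eta=\dot s\cos\delta$, where $k$ is the geodesic curvature of $C$. The only term not present in \eqref{eq:frame} is $K\xi^2\eta$, and it is the same for both signs. So \eqref{eq:jump} and \eqref{eq:sum} remain valid.

The quantity $\Lambda=Q(P,v)^2-Q(P,P)Q(v,v)$ does not depend on the choice of the point $P$ on a ray. Take $P\in C$, and let $\mathbf t$ and $\nu$ be the unit tangent and normal of $C$. Differentiating $Q(P,P)=0$ twice along $C$ gives $Q(P,\mathbf t)=0$ and $Q(\mathbf t,\mathbf t)=-kQ(P,\nu)$. Hence $\Lambda=Q(P,\nu)^2\sin^2\delta$ for both the incoming and the outgoing ray. Computing in the frame $(P,\mathbf t,\nu)$, we also get $\det Q=kQ(P,\nu)^3$. Therefore $R=|\det Q|\,\Lambda^{-3/2}$ is constant along trajectories.

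Since $\dot s_1\neq0$, formula \eqref{eq:sum} shows that $W_n$ is a positive multiple of $\dot\Lambda$. On the pencil at $O$, the function $\Lambda$ is a quadratic form in the unit vector $v$. So $\dot\Lambda$ either vanishes identically or has exactly four zeros, all simple.
\end{proof}

\subsection{Two questions}

Can the open set in Theorem \ref{thm:two} be chosen so that all the cusps are ordinary when $n\ge2$? And which Liouville billiards, in the sense of \cite[Section 5.1]{BST}, satisfy the conclusion of Theorem \ref{thm:one}? On a surface of variable curvature both the reflections and the geodesic segments contribute, as in \eqref{eq:sum} and \eqref{eq:sdot}, and one would have to compare the two contributions.

\begin{thebibliography}{99}

\bibitem{BST} G. Bor, M. Spivakovsky, S. Tabachnikov. \emph{Cusps of caustics by reflection in ellipses.} J. London Math. Soc. 110 (2024), e70033; arXiv:2406.11074.

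\bibitem{BT} G. Bor, S. Tabachnikov. \emph{On cusps of caustics by reflection: billiard variations on the four vertex theorem and on Jacobi's last geometric statement.} Amer. Math. Monthly 130 (2023), 454--467.

\bibitem{BGG} J. Bruce, P. Giblin, C. Gibson. \emph{On caustics of plane curves.} Amer. Math. Monthly 88 (1981), 651--667.

\bibitem{Gh} M. Ghomi. \emph{Torsion of locally convex curves.} Proc. Amer. Math. Soc. 147 (2019), 1699--1707.

\bibitem{IK} J. Itoh, K. Kiyohara. \emph{The cut loci and the conjugate loci on ellipsoids.} Manuscripta Math. 114 (2004), 247--264.

\bibitem{Ja} C. G. J. Jacobi. \emph{Vorlesungen \"uber Dynamik.} Reimer, Berlin, 1866.

\bibitem{La} V. Lazutkin. \emph{The existence of caustics for a billiard problem in a convex domain.} Math. USSR Izv. 7 (1973), 185--214.

\bibitem{OT} V. Ovsienko, S. Tabachnikov. \emph{Projective differential geometry old and new.} Cambridge Univ. Press, 2005.

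\bibitem{Se} B. Segre. \emph{Alcune propriet\`a differenziali in grande delle curve chiuse sghembe.} Rend. Mat. (6) 1 (1968), 237--297.

\bibitem{Si} R. Sinclair. \emph{On the last geometric statement of Jacobi.} Experiment. Math. 12 (2003), 477--485.

\bibitem{Ta} S. Tabachnikov. \emph{Geometry and billiards.} Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Ta2} S. Tabachnikov. \emph{On cusps of caustics by reflection in two dimensional projective Finsler metrics.} arXiv:2501.04867.

\bibitem{TU} G. Thorbergsson, M. Umehara. \emph{A unified approach to the four vertex theorems. II.} Amer. Math. Soc. Transl. Ser. 2, 190 (1999), 229--252.

\bibitem{Us} A. Uskova. \emph{On the first caustic of elliptical billiards.} arXiv:2606.04132.

\bibitem{Wa} T. Waters. \emph{Bifurcations of the conjugate locus.} J. Geom. Phys. 119 (2017), 1--8; arXiv:1704.02001.

\bibitem{We} J. Weiner. \emph{Global properties of spherical curves.} J. Differential Geom. 12 (1977), 425--434.

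\end{thebibliography}

\end{document}
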